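# Two balls maximize the second nontrivial Neumann eigenvalue: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bucur and Henrot proved that two disjoint equal balls maximize the second nontrivial Neumann eigenvalue among sets of given volume in $\mathbb R^N$. We give a short proof, including the equality case and the version for densities. We fold $\mathbb R^N$ onto a moving hyperplane of $\mathbb R^{N+1}$, so that the folds form a continuous family over projective space. All the orthogonality conditions then follow from one use of the textbook argument for Brouwer's theorem: a compact curve has an even number of endpoints.

## 1. Introduction

Let $N\ge2$. A nonempty bounded open set $\Omega\subset\mathbb R^N$ is *regular* if $H^1(\Omega)$ embeds compactly in $L^2(\Omega)$. It need not be connected. Its Neumann eigenvalues are $0=\mu_0(\Omega)\le\mu_1(\Omega)\le\mu_2(\Omega)\le\cdots$. Let $B$ be the unit ball of $\mathbb R^N$, and put $\lambda=\mu_1(B)$.

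**Theorem 1** (Bucur–Henrot [BH, Theorem 1]). *Every regular set $\Omega\subset\mathbb R^N$ satisfies*
$$|\Omega|^{2/N}\mu_2(\Omega)\le(2|B|)^{2/N}\lambda .$$
*If equality holds, then $\Omega$ coincides almost everywhere with the union of two disjoint equal balls.*

Two disjoint equal balls attain the bound. We prove Theorem 1 in Section 2, and its extension to densities [BH, Theorem 3] in Section 3.

### Earlier results and proofs

The ball maximizes $\mu_1$, by Szegő [Sz] and Weinberger [We]. Girouard, Nadirashvili and Polterovich [GNP] proved the bound on $\mu_2$ for simply connected planar domains, using Nadirashvili's folding idea [Na].

In the general case one composes Weinberger's trial functions with a fold along a hyperplane. The difficulty is to choose the fold and the center so that all the trial functions are orthogonal to the first two eigenfunctions. This has been done in the following ways.

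- Bucur and Henrot [BH] work on pairs of distinct points. They make two homotopies to a model map, classify its zeros, and compute Jacobians there.
- Freitas and Laugesen [FL] gave the simplest earlier proof that we know, stated for Lipschitz sets. It uses the uniqueness and continuous dependence of a nonlinear center of mass [La], and its behavior under reflections and for distant folds. It then applies Petrides's theorem [Pe] that a map of the sphere with $\varphi(-p)=R_p\varphi(p)$ has nonzero degree, where $R_p$ is the reflection in $p^\perp$. The proof of that theorem in [FL] takes five steps and treats even and odd dimensions separately.
- For domains in the sphere, Bucur, Martinet and Nahon [BMN] count the zeros of an equivariant vector field modulo four, along a homotopy to a model field.
- For a related weighted problem, Vinokurov [Vi] obtains both orthogonality conditions at once from a degree lemma of Karpukhin and Stern [KS, Lemma 4.2]. That lemma extends Petrides's argument and uses the Lefschetz fixed point theorem.

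Chen and Yang [CY] recently strengthened Theorem 1, for Lipschitz sets, to a sharp bound on $\sum_{j=2}^{N+1}1/\mu_j$. Their Euclidean orthogonality step is that of [FL].

### What is new

The theorems are those of [BH]. The new part is the proof of orthogonality.

Formula (2) below parametrizes all folds, including the trivial one, by the closed manifold $\mathbb{RP}^N$. This leaves no degenerate configuration to exclude and no symmetry condition to preserve. The only estimate needed is Weinberger's observation that the mean of the trial field points outward when the center is far away.

As a result, the proof needs neither the center-of-mass theorem of [La] nor the degree theorems of [Pe] and [KS]. It has no model configuration, Jacobian, orientation, or distinction between even and odd $N$. The same argument handles densities with unbounded support, without truncating them.

Up to an isometry of the target, the trial maps we finally use are those of [BH] and [FL]. The energy estimate is Weinberger's, as adapted in those papers, and we include its proof.

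### The two classical facts used

**(I) Eigenfunctions of the ball** ([We]; [He, §7.1.2]). The functions $G(|z|)z_i/|z|$, $1\le i\le N$, are Neumann eigenfunctions of $B$ with eigenvalue $\lambda$. Here $G$ is the multiple of $r^{1-N/2}J_{N/2}(\sqrt\lambda\,r)$ with $G(1)=1$. It satisfies $G(0)=0$, $G'>0$ on $[0,1)$, $G'(1)=0$, and
$$G''+\frac{N-1}{r}G'+\Big(\lambda-\frac{N-1}{r^2}\Big)G=0\qquad(0<r<1).\tag{1}$$

**(II) Sard's theorem and endpoints of curves** ([Mi, §2]). Let $K$ be a compact smooth $n$-manifold with boundary, orientable or not, and let $\varphi:K\to S^{n-1}$ be smooth. For almost every $q\in S^{n-1}$, the set $\varphi^{-1}(q)$ is a compact $1$-manifold with boundary $\varphi^{-1}(q)\cap\partial K$. Hence this intersection has an even number of points.

## 2. Proof of Theorem 1

### 2.1. The trial maps

Let $e=(0,\dots,0,1)\in\mathbb R^{N+1}$, and identify $\mathbb R^N$ with the affine hyperplane
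$$E=\{x\in\mathbb R^{N+1}:x\cdot e=1\}.$$
Unmarked integrals are over $E$. Let $\mathbb P=\mathbb{RP}^N$ be the space of lines $\ell$ through the origin of $\mathbb R^{N+1}$.

The hyperplane $\ell^\perp$ cuts $E$ into two open half-spaces $H_1,H_2$. When $\ell=\mathbb Re$ we take $H_1=E$ and $H_2=\emptyset$. We close $E$ like a book, turning both halves about their common boundary until they lie in $\ell^\perp$. Explicitly, for $x\in E$ set
$$P_\ell(x)=x-\frac{\xi\cdot x}{1+\xi\cdot e}\,(\xi+e),\qquad\text{where }\ \xi\in\ell,\quad|\xi|=1,\quad\xi\cdot x\ge0.\tag{2}$$
The denominator is positive, since $\xi\cdot x\ge0$ rules out $\xi=-e$. There are two choices of $\xi$ only when $\xi\cdot x=0$, and then both give $P_\ell(x)=x$. We need two properties.

**(a)** *$P_\ell(x)$ is continuous in $(\ell,x)\in\mathbb P\times E$.*

Indeed, if $(\ell_n,x_n)\to(\ell,x)$, then every limit point of the corresponding vectors $\xi_n$ is an admissible choice of $\xi$ for $(\ell,x)$.

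**(b)** *$P_\ell$ takes values in $\ell^\perp$, and on each $H_j$ it is the restriction of an isometry of $E$ onto $\ell^\perp$.*

Indeed, for fixed $\xi$, the right side of (2) is affine in $x$ and orthogonal to $\xi$. Since $|\xi+e|^2=2(1+\xi\cdot e)$, its linear part agrees on $e^\perp$ with the reflection in $(\xi+e)^\perp$.

Extend $G$ by $G(r)=1$ for $r\ge1$. Define Weinberger's field on $\mathbb R^{N+1}$ by
$$g(z)=G(|z|)\frac z{|z|},\qquad g(0)=0.$$
By (I), $|g|\le1$, and $g$ is $C^1$ with bounded derivative. Our trial maps are the bounded Lipschitz maps
$$f_{\ell,c}:E\to\mathbb R^{N+1},\qquad f_{\ell,c}(x)=g\big(c-P_\ell(x)\big),\qquad(\ell,c)\in\mathbb P\times\mathbb R^{N+1}.$$
We write $d(x)=|c-P_\ell(x)|$. By (b), $d$ and $f_{\ell,c}$ vanish at no more than two points.

### 2.2. Orthogonality

The following lemma is proved by Hirsch's argument for Brouwer's theorem ([Hi]; [Mi, §2]).

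**Lemma 2.** *Let $M,V:\mathbb P\times\mathbb R^{N+1}\to\mathbb R^{N+1}$ be bounded and continuous. Suppose that $M(\ell,c)\cdot c\to+\infty$ as $|c|\to\infty$, uniformly in $\ell$. Then there is a pair $(\ell,c)$ with*
$$M(\ell,c)=0\qquad\text{and}\qquad V(\ell,c)\in\ell .$$

*Proof.* The triples $(\ell,y,c)$ with $\ell\in\mathbb P$, $y\in\ell$ and $c\in\mathbb R^{N+1}$ form a vector bundle over $\mathbb P$, of total dimension $2N+2$. On it define two maps into $\mathbb R^{2N+2}$:
$$\pi=(y,c),\qquad\Psi=\big(y+V(\ell,c),\,M(\ell,c)\big).$$
A zero of $\Psi$ proves the lemma, so suppose there is none.

By the hypotheses, there is $T>0$ such that
$$\Psi\cdot\pi=|y|^2+V\cdot y+M\cdot c>0\qquad\text{wherever }|\pi|\ge T.\tag{3}$$
The ball bundle $K=\{|\pi|\le2T\}$ is a compact manifold with boundary $\{|\pi|=2T\}$. By uniform approximation on $K$, we may replace $\Psi$ by a smooth map that still has no zero and satisfies (3).

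Let $\chi:K\to[0,1]$ be smooth, with $\chi=0$ where $|\pi|\le T$ and $\chi=1$ on $\partial K$. By (3), $\Phi=(1-\chi)\Psi+\chi\pi$ has no zero. Thus $\varphi=\Phi/|\Phi|$ is a smooth map $K\to S^{2N+1}$, equal to $\pi/(2T)$ on $\partial K$.

A nonzero vector lies on exactly one line $\ell$. So every $(y_0,c_0)\in S^{2N+1}$ with $y_0\neq0$ has exactly one preimage in $\partial K$, namely $(\mathbb Ry_0,\,2Ty_0,\,2Tc_0)$. This contradicts (II). ∎

**Lemma 3.** *Let $\rho,w\in L^1(E)$, with $\rho\ge0$ and $\int\rho>0$. Then there are $\ell\in\mathbb P$ and $c\in\ell^\perp$ such that*
$$\int\rho f_{\ell,c}=\int wf_{\ell,c}=0 .$$

*Proof.* Put $M(\ell,c)=\int\rho f_{\ell,c}$ and $V(\ell,c)=\int wf_{\ell,c}$. These maps are bounded, and they are continuous by (a) and dominated convergence.

Let $|c_n|\to\infty$, and let $\ell_n\in\mathbb P$ be arbitrary. For fixed $x$, the points $P_{\ell_n}(x)$ stay bounded, by (a) and the compactness of $\mathbb P$. Hence $f_{\ell_n,c_n}(x)\cdot c_n/|c_n|\to1$, and dominated convergence gives
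$$M(\ell_n,c_n)\cdot\frac{c_n}{|c_n|}\longrightarrow\int\rho>0 .$$
So Lemma 2 provides $(\ell,c)$ with $M=0$ and $V\in\ell$.

Let $\xi$ be a unit vector in $\ell$. Since $P_\ell(x)\cdot\xi=0$,
$$0=M\cdot\xi=(c\cdot\xi)\int\rho\,\frac{G(d)}{d}.$$
The integral is positive, so $c\in\ell^\perp$. Therefore $f_{\ell,c}$ takes its values in $\ell^\perp$, and $V\in\ell\cap\ell^\perp=\{0\}$. ∎

### 2.3. Energy

For a vector-valued map we write $|\nabla f|^2=\sum_i|\nabla f_i|^2$.

**Lemma 4.** *Let $\rho:E\to[0,1]$ be measurable with $\int\rho=2|B|$, and let $f=f_{\ell,c}$ with $c\in\ell^\perp$. Then*
$$\int\rho|\nabla f|^2\le\lambda\int\rho|f|^2 .$$
*If equality holds, then $\rho$ is almost everywhere the indicator function of two disjoint unit balls.*

*Proof.* The restriction of $g$ to any $N$-dimensional linear subspace satisfies $|\nabla g|^2-\lambda|g|^2=h(|z|)$, where
$$h(r)=G'(r)^2+(N-1)\frac{G(r)^2}{r^2}-\lambda G(r)^2 .$$
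By (I), $\int_Bh(|z|)\,dz=0$. The function $h$ is continuous and strictly decreasing, because
$$h'(r)=-\frac{2(N-1)}r\Big(G'-\frac Gr\Big)^2-4\lambda GG'<0\qquad(r\ne0,1).$$
This formula follows from (1) for $r<1$, and from $G\equiv1$ for $r>1$.

By (b), $|\nabla f|^2-\lambda|f|^2=h(d)$ almost everywhere, and there are points $a_1,a_2\in E$ with $d(x)=|x-a_j|$ on $H_j$. Since $h(d)-h(1)$ is positive where $d<1$ and negative where $d>1$,
$$\int\rho\,\big(h(d)-h(1)\big)\le\int_{\{d<1\}}\big(h(d)-h(1)\big)\le2\int_B\big(h(|z|)-h(1)\big)\,dz=-2|B|\,h(1).\tag{4}$$
As $\int\rho=2|B|$, this says that $\int\rho\,h(d)\le0$, which is the required inequality.

Equality in the first step of (4) forces $\rho=1_{\{d<1\}}$ almost everywhere. The set $\{d<1\}$ then has measure $2|B|$ and lies in the union of the unit balls about $a_1$ and $a_2$. So these balls are disjoint, and the set fills them up to measure zero. ∎

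### 2.4. Conclusion

Rescale so that $|\Omega|=2|B|$. Let $u_0,u_1,\dots$ be an orthonormal basis of eigenfunctions for $\mu_0,\mu_1,\dots$, with $u_0$ constant. Apply Lemma 3 with $\rho=1_\Omega$ and $w=u_11_\Omega$.

Each component of the resulting map $f$ lies in $H^1(\Omega)$ and is orthogonal to $u_0$ and $u_1$. Sum the Rayleigh inequalities for these components and apply Lemma 4:
$$\mu_2(\Omega)\int_\Omega|f|^2\le\int_\Omega|\nabla f|^2\le\lambda\int_\Omega|f|^2 .$$
Since $\int_\Omega|f|^2>0$, we get $\mu_2(\Omega)\le\lambda$. If $\mu_2(\Omega)=\lambda$, then equality holds in Lemma 4, so $\Omega$ is almost everywhere the union of two disjoint unit balls. This proves Theorem 1. ∎

## 3. Densities

Let $\rho\in L^1(\mathbb R^N;[0,1])$ with $\int\rho>0$. Following [BH], set
$$\tilde\mu_k(\rho)=\inf_S\ \max_{v\in S\setminus\{0\}}\frac{\int\rho|\nabla v|^2}{\int\rho v^2}.$$
Here $S$ ranges over the $k$-dimensional subspaces of $\{v\in C_c^\infty(\mathbb R^N):\int\rho v=0\}$, and functions that agree almost everywhere on $\{\rho>0\}$ are identified. The support of $\rho$ may be unbounded, and eigenfunctions need not exist.

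**Theorem 5** ([BH, Theorem 3]). *For $k=1,2$,*
$$\Big(\int\rho\Big)^{2/N}\tilde\mu_k(\rho)\le(k|B|)^{2/N}\lambda .$$
*Equality holds if and only if $\rho$ is almost everywhere the indicator function of $k$ disjoint equal balls.*

*Proof.* Dilate so that $\int\rho=k|B|$. Let $\mathcal H$ be the space of bounded Lipschitz functions $v$ with $\int\rho v=0$.

Each $v\in\mathcal H$ is a limit of functions in $\mathcal H\cap C_c^\infty$, with convergence of the functions and their gradients in $L^2(\rho\,dx)$. To see this, cut off and mollify to get $v_n\in C_c^\infty$ with $v_n\to v$ and $\nabla v_n\to\nabla v$ boundedly and almost everywhere. Then subtract $(\int\rho v_n)\psi$, where $\psi\in C_c^\infty$ is fixed and $\int\rho\psi=1$.

*The case $k=2$.* For bounded Lipschitz functions put
$$Q(u,v)=\int\rho\,\big(\nabla u\cdot\nabla v-\tilde\mu_2(\rho)\,uv\big).$$
The form $Q$ is not negative definite on any two-dimensional subspace of $\mathcal H$. Otherwise, approximating a basis would give such a subspace inside $\mathcal H\cap C_c^\infty$. Its nonzero elements would have $\int\rho v^2>0$, and its maximal Rayleigh quotient would be less than $\tilde\mu_2(\rho)$, contrary to the definition.

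Choose $u\in\mathcal H$ with $Q(u,u)<0$ if there is one, and take $u=0$ otherwise. In either case,
$$v\in\mathcal H\ \text{ and }\ Q(u,v)=0\quad\Longrightarrow\quad Q(v,v)\ge0.\tag{5}$$

In the proof of Lemma 3, replace $V$ by $V(\ell,c)=Q(u,f_{\ell,c})$, computed componentwise. That proof uses only the following three properties of $V$.

- $V$ is bounded. This holds because $f_{\ell,c}$ and $\nabla f_{\ell,c}$ are uniformly bounded.
- $V$ is continuous. If $(\ell_n,c_n)\to(\ell,c)$, then (2) and $g\in C^1$ give $\nabla f_{\ell_n,c_n}(x)\to\nabla f_{\ell,c}(x)$ for all $x$ outside the null set $E\cap\ell^\perp$. So dominated convergence applies.
- $V\in\ell^\perp$ whenever $f_{\ell,c}$ takes values in $\ell^\perp$. This holds by linearity.

We obtain $f=f_{\ell,c}$ with $c\in\ell^\perp$, $\int\rho f=0$ and $Q(u,f)=0$. Applying (5) to each component, and then Lemma 4, gives
$$\tilde\mu_2(\rho)\int\rho|f|^2\le\int\rho|\nabla f|^2\le\lambda\int\rho|f|^2 .$$
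Hence $\tilde\mu_2(\rho)\le\lambda$, with equality only if $\rho$ is almost everywhere the indicator function of two disjoint unit balls.

*The case $k=1$.* This is Weinberger's argument, with $g$ defined on $\mathbb R^N$ and no fold. As in Lemma 3, the continuous field $c\mapsto\int\rho(x)g(c-x)\,dx$ points outward on large spheres. By Brouwer's theorem it has a zero $c$. The components of $f(x)=g(c-x)$ then lie in $\mathcal H$, so $\tilde\mu_1(\rho)\int\rho|f|^2\le\int\rho|\nabla f|^2$. Computation (4), with $d=|x-c|$ and one ball in place of two, bounds the right side by $\lambda\int\rho|f|^2$. Equality forces $\rho=1_{\{|x-c|<1\}}$ almost everywhere.

*Attainment.* If $\rho=1_\Omega$, where $\Omega$ is a union of $k$ disjoint unit balls, then the min–max principle gives $\tilde\mu_k(\rho)\ge\mu_k(\Omega)=\lambda$. So equality holds. ∎
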